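# A short proof of adaptive minimax estimation for the jump rate of a one-dimensional piecewise deterministic Markov process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krell and Schmisser showed that a penalized quotient estimator of the jump rate of a one-dimensional piecewise deterministic Markov process is minimax up to a factor $\ln^2 n$. We give a short proof of their oracle inequalities and of their upper and lower bounds. It needs no mixing coefficients, coupling or empirical process theory. It also removes the factor $\ln^2 n$ for their own estimator, and removes the unknown ergodicity constants from the penalty. For some smoothness indices their uniform bound needs a correction, which we supply and justify by a counterexample. A slightly modified estimator is minimax on their whole class, with no regularity assumption on the jump kernel.

## 1. Known results and what is new

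Krell [6] obtained pointwise rates for a kernel estimator of the jump rate $\lambda$, assuming deterministic jumps and known smoothness. The best adaptive result I know is due to Krell and Schmisser [7]; numbering and comments below refer to the arXiv text of that paper. They prove oracle inequalities for a penalized quotient estimator (Theorems 7 and 8). On a Hölder class they deduce the squared $L^2$ rate $\ln^2(n)\,n^{-2\alpha/(2\alpha+1)}$ for $\alpha\ge1/2$ (Corollary 9), and they give the lower bound $n^{-2\alpha/(2\alpha+1)}$ (Theorem 10). The recent review by Azaïs and Denis [2] reports this result with its logarithmic gap. I know of no other proof of it.

We reprove these statements without using any lemma of [7].

| Step | In [7] | Here |
|---|---|---|
| Oracle inequality | $\beta$-mixing, Berbee's coupling, blocking, Talagrand's inequality | One deterministic inequality and one real martingale |
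| Ergodicity and positivity of the denominator | Baxendale's theorem with an exponential drift function, then a separate recursion | One linear inequality and Harris's theorem |
| Lower bound | Varshamov–Gilbert, multiple testing, a $\chi^2$ expansion | The geometric mean of two hazard rates and Cauchy–Schwarz |

The main observation is that the estimation error is a martingale plus the projection of a single random function of size $n^{-1/2}$. Ergodicity enters only through that function, which is the same for all models, so a variance bound suffices. Apart from elementary analysis, the only external result used is Harris's theorem.

The proof also gives three improvements.

1. The estimator of [7] has no logarithmic loss.
2. Its penalty need only depend on the chosen basis, and not on the law of the process.
3. A modified estimator attains the minimax rate for every $\alpha>0$ and every contracting jump kernel.

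## 2. Setting and statements

### The model

The process lives on $\mathbb R_+$ and follows a known increasing $C^1$ flow $\phi$. It jumps at rate $\lambda$ according to a kernel $Q$. We observe $Z_0=z_0$ and the positions $Y_k,Z_k$ just before and just after the $k$-th jump, for $k\le n$. These determine the path up to the $n$-th jump. Let $\mathcal F_k=\sigma(Y_1,Z_1,\dots,Y_k,Z_k)$.

By the semigroup property, $(\phi(x,\cdot)^{-1})'(y)=1/\partial_t\phi(y,0)$ does not depend on $x$, as noted in [2]. Call this positive continuous function $w(y)$, and put $g=\lambda w$. Given $\mathcal F_{k-1}$, the variable $Y_k$ has density $p(Z_{k-1},\cdot)$, where
$$p(z,y)=g(y)\bar p(z,y),\qquad \bar p(z,y)=\mathbf 1_{z\le y}\exp\Big(-\int_z^y g\Big).$$
Then $Z_k$ is drawn from $Q(Y_k,\cdot)$. As in [7], $g$ is integrable on a right neighbourhood of each point and jumps occur almost surely. Let $P$ be the transition kernel of $(Z_k)$.

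We estimate $\lambda$ on $I=[i_1,i_2]\subset(0,\infty)$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(I)$, whose elements are extended by zero outside $I$. The following hypotheses are contained in Assumptions A2 and A4 of [7].

**(Erg)** The rate $\lambda$ is bounded on $I$. There are an invariant probability $\mu$ for $P$, a function $V\ge1$ with $\mu V<\infty$, and constants $R>0$, $\gamma\in(0,1)$ such that
$$|P^kF(z)-\mu F|\le RV(z)\gamma^k\qquad(0\le F\le V,\ k\ge1).$$

**(Mod)** The subspaces $S_1\subset S_2\subset\cdots$ of $L^2(I)$ have dimensions $1\le d_1<d_2<\cdots$, and $\|s\|_\infty^2\le\psi d_m\|s\|^2$ for $s\in S_m$.

Let $\Pi_m$ be the orthogonal projection on $S_m$. For an orthonormal basis $(\varphi_l)$ of $S_m$, put $K_m(y)=\sum_l\varphi_l(y)\varphi_l$. Then $\langle s,K_m(y)\rangle=s(y)$ for $s\in S_m$, so $\|K_m(y)\|^2\le\psi d_m$.

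### The estimators

We treat two estimators at once.

- The **original** estimator, that of [7], uses $A=\mathbb R_+$ and $\mathcal M_n=\{m:d_m\le\sqrt n\}$.
- The **modified** estimator uses $A=[0,i_1]$ and $\mathcal M_n=\{m:d_m\le n\}$.

We assume $n\ge2$ and $\mathcal M_n\neq\emptyset$. Define
$$H(y)=\int_A\bar p(z,y)\,\mu(dz),\qquad \nu=gH,\qquad D=wH,$$
so that $\nu=\lambda D$. With $\chi_k=\mathbf 1_A(Z_{k-1})$, set
$$\hat\nu_m=\frac1n\sum_{k=1}^n\chi_kK_m(Y_k),\qquad \hat D(y)=\frac{w(y)}n\sum_{k=1}^n\chi_k\mathbf 1_{Z_{k-1}\le y\le Y_k}.$$
Fix $\sigma\ge48\psi$ and $\sigma'\ge0$, and let $\operatorname{pen}(m)=(\sigma d_m+\sigma')/n$. Let $\hat m$ minimize $-\|\hat\nu_m\|^2+\operatorname{pen}(m)$ over $\mathcal M_n$. Finally put
$$\hat\nu=\hat\nu_{\hat m},\qquad \hat\lambda=\frac{\hat\nu_+}{\hat D}\,\mathbf 1_{\hat D\ge1/\ln n}.$$

### The oracle inequalities

Write
$$O_n=\min_{m\in\mathcal M_n}\big\{3\|\nu-\Pi_m\nu\|^2+4\operatorname{pen}(m)\big\},\qquad \Gamma=3+\frac{2R\,\mu V}{1-\gamma}+\frac{2R^2V(z_0)}{n(1-\gamma)^2}.$$

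**Theorem 1.** *Assume (Erg) and (Mod). For either estimator,*
$$\mathbb E\|\hat\nu-\nu\|^2\le O_n+C/n.\tag{1}$$
*If moreover $D\ge D_0>0$ on $I$ and $\ln n\ge2/D_0$, then*
$$\mathbb E\|\hat\lambda-\lambda\|^2\le3\ln^2(n)\,\mathbb E\|\hat\nu-\nu\|^2+\tfrac32\Gamma\|g\|^2\,\frac{\ln^2n}{n},\tag{2}$$
$$\mathbb E\|\hat\lambda-\lambda\|^2\le C'\Big(O_n+\frac{\ln^2n}{n}\Big).\tag{3}$$
*The constant $C$ depends only on $\psi$ and on upper bounds for $\Gamma$ and $\|g\|$. The constant $C'$ depends also on $I,w,D_0$.*

For the original estimator, (1) and (2) are Theorems 7 and 8 of [7]. Those theorems require $\sigma$ and $\sigma'$ to exceed larger thresholds involving $R,V,\gamma$. Inequality (3) is new.

The remainder constants compare as follows. Ours in (1) involves $\|g\|$ where theirs involves $\|\nu\|$. When $D\ge D_0$, we have $\|g\|\le\|\nu\|\max_Iw/D_0$. This also shows that the constant in (2) is at most their $c'_\lambda$ once $n\ge R^2V(z_0)/(1-\gamma)^2$. For smaller $n$ we keep the last term of $\Gamma$; the corresponding term is dropped at the end of their proof.

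### The minimax rate

Write $\alpha=r+\theta>0$, with $r=\lfloor\alpha\rfloor$ and $0\le\theta<1$. As in [7], the Hölder norm of a $C^r$ function on a compact interval is
$$\|f\|_{H^\alpha}=\|f\|_\infty+\sup_{x\ne y}\frac{|f^{(r)}(x)-f^{(r)}(y)|}{|x-y|^\theta}.$$
The norm of the Besov space $B^\alpha_{2,\infty}(I)$ is $\|f\|_B=\|f\|+\sup_{t>0}t^{-\alpha}\|\Delta_t^{r+1}f\|$. Here $\Delta_tf=f(\cdot+t)-f$, and differences are integrated over the part of $I$ where they are defined.

Fix $z_0$, the flow, and a kernel $Q$ such that $Q(y,[0,\kappa y])=1$ for all $y$, where $\kappa\in(0,1)$. Fix functions $0<\underline w\le w\le\overline w$, constants $a,l,L>0$ and $b>-1$, and a compact interval $J\supset I$. The class $\mathcal E$ of [7] consists of the rates satisfying
$$\lambda(y)\underline w(y)\ge\frac{a y^b}{b+1}\quad(y\ge i_1),\qquad \int_0^{i_1}\lambda\overline w\le l,\qquad \|\lambda\|_{H^\alpha(J)}\le L.$$

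The upper bounds use the following hypotheses.

**(App)** For some $C$, we have $d_{m+1}\le Cd_m$ and $\|f-\Pi_mf\|\le Cd_m^{-\alpha}\|f\|_B$ for all $m$ and $f$.

**(Reg)** We have $Q(x,\cdot)=Q_0(x,\cdot)+\sum_{i=1}^{j_Q}\pi_i(x)\delta_{f_i(x)}$, where the maps $h_i=f_i^{-1}$ are increasing homeomorphisms of $\mathbb R_+$. On each compact subinterval of $(0,\infty)$:

- $w$ and the $h_i$ belong to $H^\alpha$;
- $y\mapsto Q_0(x,[0,y])$ is bounded in $H^\alpha$, uniformly in $x$;
- if $\alpha\ge1$, the $\pi_i$ belong to $H^{\alpha-1}$.

The approximation bound in (App) is part of A4 in [7], and the growth condition is implicit there in the choice $d_m\asymp n^{1/(2\alpha+1)}$. Hypothesis (Reg) is the regularity part of their Assumption (S), in the form used in the proof of their Lemma 5.

Under (Reg), put $h_0=\mathrm{id}$, $J_0=I$ and $J_{k+1}=\operatorname{conv}\bigcup_{i=0}^{j_Q}h_i(J_k)$. The interval $J$ chosen in [7] contains $J_r$.

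**Theorem 2.**

**(a)** *Suppose $\mathcal E$ contains a rate $\lambda_0$ with $\|\lambda_0\|_{H^\alpha(J)}<L$. Then there is $c>0$ such that every estimator $\tilde\lambda$ satisfies*
$$\sup_{\lambda\in\mathcal E}\mathbb E\|\tilde\lambda-\lambda\|^2\ge c\,n^{-2\alpha/(2\alpha+1)}.$$

**(b)** *There is $D_0>0$ such that $D\ge D_0$ on $I$, for all $\lambda\in\mathcal E$ and both choices of $A$. Under (Mod), (App) and $w\in H^\alpha(I)$, the modified estimator satisfies*
$$\sup_{\lambda\in\mathcal E}\mathbb E\|\hat\lambda-\lambda\|^2\le C\,n^{-2\alpha/(2\alpha+1)}\qquad(\ln n\ge2/D_0).\tag{4}$$

**(c)** *Under (Mod), (App), (Reg), $J\supset J_r$ and $\alpha\ge1/2$, the original estimator also satisfies (4). If $\theta>1/2$, the supremum is here restricted to rates bounded on $J_{r+1}$ by an arbitrary fixed constant.*

The hypothesis in (a) excludes degenerate classes and is also imposed in the proof in [7]. The restriction in (c) is absent from their Corollary 9, but Section 6 shows that the corollary fails without it. It affects only uniformity, because each rate satisfying their Assumption (S) is bounded on $J_{r+1}$. Parts (a) and (b) give the minimax rate on the unrestricted class.

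## 3. Proof of Theorem 1

### Two elementary lemmas

**Lemma 3.** *If $0\le f\le1$ and $\bar f=\mathbb E_\mu f(Z_0,Y_1)$, then*
$$\mathbb E\Big(\frac1n\sum_{k=1}^nf(Z_{k-1},Y_k)-\bar f\Big)^2\le\frac\Gamma n.$$

*Proof.* Put $X_k=f(Z_{k-1},Y_k)-\bar f\in[-1,1]$ and $F(z)=\int f(z,y)p(z,y)\,dy$. For $j\ge1$ we have $\mathbb E[X_{k+1+j}\mid\mathcal F_k]=P^jF(Z_k)-\mu F$. Hence $|\mathbb EX_kX_{k+1+j}|\le R\gamma^j\,\mathbb EV(Z_k)$, and
$$\mathbb E\Big(\sum_kX_k\Big)^2\le3n+\frac{2R}{1-\gamma}\sum_k\mathbb EV(Z_k).$$
Conclude with $\mathbb EV(Z_k)\le\mu V+RV(z_0)\gamma^k$. ∎

The next inequality comes from online learning. The potential in its proof is that of Abernethy, Bartlett, Rakhlin and Tewari [1]. Its use to reduce vector martingales to real ones is due to Rakhlin and Sridharan [8].

**Lemma 4.** *Let $\xi_1,\dots,\xi_n$ be vectors of norm at most $\delta>0$ in a Euclidean space. There are vectors $u_k$ of norm at most $1$, with $u_k$ a continuous function of $\xi_1,\dots,\xi_{k-1}$, such that*
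$$\Big\|\sum_k\xi_k\Big\|\le\delta\sqrt n+\sum_k\langle u_k,\xi_k\rangle.$$

*Proof.* Let $M_k=\xi_1+\dots+\xi_k$, $x_k=(\|M_k\|^2+(n-k)\delta^2)^{1/2}$ and $u_k=M_{k-1}/x_{k-1}$. Then
$$x_k-x_{k-1}\le\frac{x_k^2-x_{k-1}^2}{2x_{k-1}}=\frac{2\langle M_{k-1},\xi_k\rangle+\|\xi_k\|^2-\delta^2}{2x_{k-1}}\le\langle u_k,\xi_k\rangle.$$
Sum over $k$. ∎

### One random variable controls all models

**Lemma 5.** *Let $e_m=\hat\nu_m-\Pi_m\nu$. There is a random variable $W\ge0$ with $\mathbb EW^2\le C/n$ such that*
$$\|e_m\|\le3\sqrt{\psi d_m/n}+W\qquad\text{for all }m\in\mathcal M_n.$$

*Proof.* Put $p_k=\chi_k\,p(Z_{k-1},\cdot)$ and $\tilde\nu=\frac1n\sum_kp_k$. Apply Lemma 3 to $z\mapsto\mathbf 1_A(z)\bar p(z,y)$, multiply by $g(y)^2$, and integrate over $y\in I$. This gives
$$\mathbb E\|\tilde\nu-\nu\|^2\le\Gamma\|g\|^2/n.\tag{5}$$

Fix $m\in\mathcal M_n$ and write $d=d_m$. Since $\mathbb E[\chi_kK_m(Y_k)\mid\mathcal F_{k-1}]=\Pi_mp_k$, the vectors $\xi_k=\chi_kK_m(Y_k)-\Pi_mp_k$ are martingale differences of norm at most $2\sqrt{\psi d}$. Also
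$$e_m=\frac1n\sum_k\xi_k+\Pi_m(\tilde\nu-\nu).$$
By Lemma 4,
$$\|e_m\|\le2\sqrt{\psi d/n}+N_m/n+\|\tilde\nu-\nu\|,\qquad N_m=\sum_k\langle u_k,\xi_k\rangle,\tag{6}$$
where $u_k\in S_m$ is $\mathcal F_{k-1}$-measurable and $\|u_k\|\le1$.

The real martingale differences $\langle u_k,\xi_k\rangle$ are bounded by $2\sqrt{\psi d}$. Their conditional variances are at most
$$\int_Iu_k^2p_k\le\int_Iu_k^2g\le\|u_k\|_\infty\|g\|\le\sqrt{\psi d}\,\|g\|.$$
Take $t=(4\psi n\sqrt d)^{-1/2}$, so that $2t\sqrt{\psi d}\le1$. Since $e^x\le1+x+x^2$ for $|x|\le1$, successive conditioning gives
$$\mathbb Ee^{tN_m}\le\exp\big(nt^2\sqrt{\psi d}\,\|g\|\big)=e^{\|g\|/(4\sqrt\psi)}.$$
Since $x_+^2\le e^x$, it follows that
$$\mathbb E\big(N_m-\sqrt{\psi nd}\big)_+^2\le t^{-2}e^{-t\sqrt{\psi nd}}\,\mathbb Ee^{tN_m}\le4\psi n\,e^{\|g\|/(4\sqrt\psi)}\sqrt d\,e^{-d^{1/4}/2}.$$
The right side is summable over all integers $d\ge1$, with sum at most $Cn$. By (5) and (6), we may therefore take
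$$W=\|\tilde\nu-\nu\|+\frac1n\max_{m\in\mathcal M_n}\big(N_m-\sqrt{\psi nd_m}\big)_+.\qquad∎$$

### Proof of (1)

This is the usual contrast argument [3, 7]. The contrast $\|s\|^2-\frac2n\sum_k\chi_ks(Y_k)$ is minimized on $S_m$ at $\hat\nu_m$, with value $-\|\hat\nu_m\|^2$. For $s\in S_j$, it equals $\|s-\nu\|^2-\|\nu\|^2-2\langle s,e_j\rangle$.

Fix $m\in\mathcal M_n$ and let $j=\max(m,\hat m)$. Comparing the penalized contrasts of $\hat\nu$ and $\Pi_m\nu$ gives
$$\|\hat\nu-\nu\|^2\le\|\Pi_m\nu-\nu\|^2+\operatorname{pen}(m)-\operatorname{pen}(\hat m)+2\langle\hat\nu-\Pi_m\nu,e_j\rangle.$$
The last term is at most $\frac12\|\hat\nu-\nu\|^2+\frac12\|\Pi_m\nu-\nu\|^2+4\|e_j\|^2$. By Lemma 5 and $(x+y)^2\le\frac43x^2+4y^2$,
$$4\|e_j\|^2\le48\psi d_j/n+16W^2\le\operatorname{pen}(m)+\operatorname{pen}(\hat m)+16W^2.$$
Rearranging and minimizing over $m$, we obtain the almost sure inequality
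$$\|\hat\nu-\nu\|^2\le O_n+32W^2.\tag{7}$$
Taking expectations proves (1).

### Proof of (2) and (3)

Put $t=1/\ln n$, so that $D\ge2t$ on $I$. At every point of $I$,
$$|\hat\lambda-\lambda|\le\frac{|\hat\nu-\nu|+\lambda|\hat D-D|}{\max(\hat D,t)}.$$
If $\hat D\ge t$, this follows from $\nu=\lambda D$ and $|\hat\nu_+-\nu|\le|\hat\nu-\nu|$. Otherwise $\hat\lambda=0$ and $|\hat D-D|\ge t$.

Let $\hat q=\frac1n\sum_k\mathbf 1\{Z_{k-1}\le i_1,\ Y_k>i_2\}$ be the proportion of steps that cross all of $I$, and let $w_0=\min_Iw$. Then $\hat D\ge w_0\hat q$ throughout $I$. Put $T=1/\max(w_0\hat q,t)\le\ln n$. Using $(x+y)^2\le3x^2+\frac32y^2$, we get
$$\|\hat\lambda-\lambda\|^2\le T^2\Big(3\|\hat\nu-\nu\|^2+\tfrac32\|\lambda(\hat D-D)\|^2\Big).\tag{8}$$
Lemma 3 gives $\mathbb E\|\lambda(\hat D-D)\|^2\le\Gamma\|g\|^2/n$. This proves (2).

The stationary mean of $\hat q$ is
$$q=H(i_1)e^{-\int_Ig}\ge D_0\,e^{-|I|^{1/2}\|g\|}/w(i_1).$$
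By Lemma 3 and Chebyshev's inequality, $\mathbb P(\hat q<q/2)\le4\Gamma/(nq^2)$. Hence
$$\mathbb ET^2\le\frac4{w_0^2q^2}+\frac{4\Gamma\ln^2n}{nq^2},$$
which is bounded in $n$. Insert (7) into (8). Since $O_n$ is deterministic,
$$\mathbb E\|\hat\lambda-\lambda\|^2\le3O_n\,\mathbb ET^2+\ln^2(n)\Big(96\,\mathbb EW^2+\frac{3\Gamma\|g\|^2}{2n}\Big).$$
This proves (3). ∎

## 4. The upper bounds in Theorem 2

In this section all constants are uniform over the rates under consideration.

### Ergodicity

We use Harris's theorem in the form given by Hairer and Mattingly [5, Theorems 1.2, 1.3 and 3.2].

> Let $\tilde P$ be a Markov kernel and $U\ge0$ a function with $\tilde PU\le\rho U+B$, where $\rho\in(0,1)$ and $B>0$. Suppose $\tilde P(z,\cdot)\ge\eta'\varpi$ whenever $U(z)\le U_*$, where $\varpi$ is a probability, $\eta'>0$ and $U_*>2B/(1-\rho)$. Then $\tilde P$ has a unique invariant probability $\mu$, and $\mu U<\infty$. Moreover $|\tilde P^kF-\mu F|\le R\gamma^k(1+U)$ for $|F|\le1+U$, where $R$ and $\gamma<1$ depend only on $\rho,B,\eta',U_*$.

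**Lemma 6.** *On $\mathcal E$, (Erg) holds with $\Gamma$ and $\|g\|$ uniformly bounded, and $D$ is uniformly bounded away from zero on $I$.*

*Proof.* The bound on $\|g\|$ follows from $\lambda\le L$ on $I$. Put
$$\beta=b+1,\qquad\rho=\kappa^\beta,\qquad U(z)=(z/i_1)^\beta,\qquad c=\beta^2/(a\,i_1^\beta).$$
The first condition defining $\mathcal E$ gives $g\ge U'/c$ on $[i_1,\infty)$. The cumulative hazards $E_k=\int_{Z_{k-1}}^{Y_k}g$ are independent standard exponential variables. Since $Z_k\le\kappa Y_k$,
$$U(Z_k)\le\rho\big(\max(U(Z_{k-1}),1)+cE_k\big).\tag{9}$$

Taking expectations and iterating gives $P^jU\le\rho^jU+B$ for all $j$, with $B=(1+c)/(1-\rho)$. Put $U_*=3B/(1-\rho)$, and choose $s\ge1$ with $\rho^{s/2}U_*\le1$.

If $cE_k\le\rho^{-1/2}-1$, then (9) gives $U(Z_k)\le\sqrt\rho\,\max(U(Z_{k-1}),1)$. After $s$ such steps, a chain started in $\{U\le U_*\}$ lies in $\{U\le1\}=[0,i_1]$. Thus
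$$P^s(z,[0,i_1])\ge\eta:=\mathbb P(cE_1\le\rho^{-1/2}-1)^s\qquad\text{if }U(z)\le U_*.\tag{10}$$
For $z\le i_1$ we have $p(z,\cdot)\ge e^{-l}p(i_1,\cdot)$. Hence $P^{s+1}(z,\cdot)\ge\eta e^{-l}P(i_1,\cdot)$ on $\{U\le U_*\}$, and Harris's theorem applies to $P^{s+1}$.

Its invariant probability $\mu$ is $P$-invariant by uniqueness, and $\mu U\le B$. Write $k=j(s+1)+i$ with $0\le i\le s$, and use $P^i(1+U)\le(1+B)(1+U)$. This gives (Erg) for $P$, with $V=1+U$ and uniform constants.

Finally, $\mu(U\le U_*)\ge2/3$ by Markov's inequality, so (10) gives $\mu([0,i_1])\ge2\eta/3$. For either choice of $A$, it follows that $H\ge\frac23\eta\exp(-l-\int_Ig)$ on $I$. ∎

### Reduction to smoothness

Suppose that $\|\nu\|_B\le C$. In both (b) and (c), hypothesis (App) provides $m\in\mathcal M_n$ with $d_m\asymp n^{1/(2\alpha+1)}$. Then
$$O_n\le C(d_m^{-2\alpha}+d_m/n)\le Cn^{-2\alpha/(2\alpha+1)},$$
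and (4) follows from (3) and Lemma 6.

Writing $\Delta_t^r$ as an $r$-fold integral shows that $\|\Delta_t^{r+1}\nu\|\le t^r\|\Delta_t\nu^{(r)}\|$, where the derivative may be taken in the weak sense. Since $0\le\nu\le g$, it remains to prove
$$\|\Delta_t\nu^{(r)}\|\le Ct^\theta\qquad(0<t\le|I|).\tag{11}$$

### Proof of (b)

For $A=[0,i_1]$ and $y\in I$,
$$\nu(y)=H(i_1)\,g(y)\exp\Big(-\int_{i_1}^yg\Big),\qquad H(i_1)\le1.$$
Since $g=\lambda w$ is bounded in $H^\alpha(I)$, so is $\nu$. This gives (11). ∎

### Proof of (c)

For $A=\mathbb R_+$, the function $\nu=gH$ is the stationary density of $Y_1$, and
$$H(y)=\mathbb P_\mu(Z_0\le y<Y_1)=\mu([0,y])-\int_0^y\nu.\tag{12}$$
Put $\pi_0=-1$ and $G(y)=\int Q_0(x,[0,y])\nu(x)\,dx$. By (Reg), $G$ is bounded in $H^\alpha(J_r)$. Since $\mu=\int Q(x,\cdot)\nu(x)\,dx$, equation (12) becomes
$$H(y)=G(y)+\sum_{i=0}^{j_Q}\int_0^{h_i(y)}\pi_i\,gH.\tag{13}$$
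If $r\ge1$, this shows that $H$ is Lipschitz on $J_{r-1}$, with
$$H'=G'+\sum_ic_i\,H\circ h_i\quad\text{a.e.},\qquad c_i=h_i'\cdot(\pi_ig)\circ h_i.\tag{14}$$
The $c_i$ are bounded in $H^{\alpha-1}(J_{r-1})$, because $h_i(J_{r-1})\subset J_r\subset J$.

We claim that for $0\le k\le r$, almost everywhere on $I$,
$$\nu^{(k)}=v+\sum_\tau v_\tau\,H\circ\tau,\tag{15}$$
with $v$ and the $v_\tau$ bounded in $H^{\alpha-k}(I)$. Here $\tau$ ranges over the compositions of $k$ maps chosen from $h_0,\dots,h_{j_Q}$, so $\tau(I)\subset J_k$. For $k=0$, the claim is $\nu=gH$. If it holds for some $k<r$, then the right side is Lipschitz. Differentiating it and using (14) gives the claim for $k+1$.

Take $k=r$ in (15). To prove (11), it suffices to show that $\|\Delta_t(H\circ\tau)\|\le Ct^\theta$.

Suppose first that $\theta\le1/2$. The function $H\circ\tau$ takes values in $[0,1]$. By (12), it is a difference of two nondecreasing $[0,1]$-valued functions. Therefore
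$$\|\Delta_t(H\circ\tau)\|^2\le\int|\Delta_t(H\circ\tau)|\le2t\le Ct^{2\theta}.$$

Suppose next that $\theta>1/2$. Then $g$ is uniformly bounded on $J_{r+1}$, so (13) shows that $H$ is uniformly Hölder of exponent $\min(\alpha,1)\ge\theta$ on $J_r$. Each $\tau$ is Lipschitz, being the identity if $r=0$ and $C^1$ otherwise. The required bound follows. ∎

## 5. The lower bound

We use Assouad's hypercube method in its Hellinger form (see [9, Chapter 2]) and give the whole argument.

**Affinity.** The observations have density $\mathcal L_g=\prod_kp_g(z_{k-1},y_k)$ with respect to the measure $\prod_kdy_k\,Q(y_k,dz_k)$, which does not depend on $g$. Let $g_1,g_2$ be hazards that are bounded on $I$ and agree outside it. Put $\delta=\frac12\|\sqrt{g_1}-\sqrt{g_2}\|^2$. The identity
$$\tfrac12(g_1+g_2)=\sqrt{g_1g_2}+\tfrac12(\sqrt{g_1}-\sqrt{g_2})^2$$
gives $\sqrt{p_{g_1}p_{g_2}}\ge e^{-\delta}p_{\sqrt{g_1g_2}}$ pointwise. Since $\mathcal L_{\sqrt{g_1g_2}}$ is a probability density,
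$$\int\sqrt{\mathcal L_{g_1}\mathcal L_{g_2}}\ge e^{-n\delta}.\tag{16}$$

**The hypercube.** Split $I$ into $N=\lceil n^{1/(2\alpha+1)}\rceil$ equal intervals $I_0,\dots,I_{N-1}$. Fix a smooth nonzero function $\zeta\ge0$ with compact support in $(0,1)$. For $\omega\in\{0,1\}^N$, put
$$\zeta_j(y)=\varepsilon N^{-\alpha}\zeta\Big(\frac{N(y-i_1)}{|I|}-j\Big),\qquad\lambda_\omega=\lambda_0+\sum_j\omega_j\zeta_j.$$
The $r$-th derivative of $\lambda_\omega-\lambda_0$ is bounded by $C\varepsilon N^{-\theta}$ and has Lipschitz constant at most $C\varepsilon N^{1-\theta}$. Hence $\|\lambda_\omega-\lambda_0\|_{H^\alpha(J)}\le C\varepsilon$. The perturbation is nonnegative and supported in $I$. So for a small fixed $\varepsilon$, every $\lambda_\omega$ belongs to $\mathcal E$.

**Neighbouring vertices.** Let $\omega,\omega'$ differ only in coordinate $j$. Since $\lambda_0w$ is bounded away from zero on $I$, the corresponding hazards satisfy $\delta\le C\|\zeta_j\|^2\le C/n$. By (16), their affinity is at least a constant $c_0>0$.

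Write $\|\cdot\|_j$ for the norm of $L^2(I_j)$. Any estimator satisfies
$$\|\zeta_j\|\le\|\tilde\lambda-\lambda_\omega\|_j+\|\tilde\lambda-\lambda_{\omega'}\|_j.$$
Integrate this against the geometric mean of the two likelihoods and apply Cauchy–Schwarz. Squaring gives
$$c_0^2\|\zeta_j\|^2\le2\,\mathbb E_\omega\|\tilde\lambda-\lambda_\omega\|_j^2+2\,\mathbb E_{\omega'}\|\tilde\lambda-\lambda_{\omega'}\|_j^2.$$
Averaging over $\omega$ and summing over $j$, we obtain
$$2^{-N}\sum_\omega\mathbb E_\omega\|\tilde\lambda-\lambda_\omega\|^2\ge\frac{c_0^2}4\sum_j\|\zeta_j\|^2\ge cN^{-2\alpha}.$$
This proves Theorem 2(a). ∎

## 6. The restriction in Theorem 2(c) cannot be dropped

This section is not used in the proofs above.

Take $w=\underline w=\overline w=1$, $Q(y,\cdot)=\delta_{y/4}$, $I=[1,2]$, $a=1$, $b=0$, $l=L=2$ and $1/2<\alpha<1$. The definition in [7] then gives $J=I$. Let the $S_m$ be the spaces of piecewise affine functions on the dyadic partitions of $I$.

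**Proposition 7.** *In this example, for any penalty and all large $n$, the original estimator satisfies*
$$\sup_{\lambda\in\mathcal E}\mathbb E\|\hat\lambda-\lambda\|^2\ge c\,n^{-1/2}.$$

Since $\alpha>1/2$, this is of larger order than $\ln^2(n)\,n^{-2\alpha/(2\alpha+1)}$.

*Proof.* Put $x=16/3$ and $\lambda_N(y)=1+N(y-x)_+$. Every $\lambda_N$ belongs to $\mathcal E$, satisfies Assumption (S) of [7], and equals $1$ on $I$.

Under stationarity, $Z_0$ has the law of $Y_1/4$, and $\mathbb P_\mu(Y_1>x)\ge e^{-x}$. Also
$$(Y_1-x)_+\le(Z_0-x)_++\sqrt{2E_1/N},\qquad\mathbb E_\mu(Z_0-x)_+\le\tfrac14\mathbb E_\mu(Y_1-x)_+<\infty.$$
Thus $\mathbb E_\mu(Y_1-x)_+\to0$ as $N\to\infty$. The mass of $\mu$ to the right of $4/3$ is therefore at least $e^{-x}$, and it concentrates at $4/3$.

We have $\nu\le1$ on $[0,x]$, so $\mu$ has density at most $4$ to the left of $4/3$. By (12) and the Arzelà–Ascoli theorem, $D=H$ converges in $L^2(I)$ along a subsequence. The limit $D_\infty$ is $5$-Lipschitz on each side of $4/3$ and has a jump of size at least $e^{-x}$ there.

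Consider the cell containing $4/3$ in the finest partition allowed by $\mathcal M_n$. Its length is $\ell\asymp n^{-1/2}$, and $4/3$ divides it in the ratio $1:2$ or $2:1$. On this cell, $\hat\nu_+$ is convex and $D_\infty$ is within $5\ell$ of a step function. A step function with an interior jump is at positive $L^2$ distance from the convex functions. By scaling, for large $n$ and every sample,
$$\|\hat\nu_+-D_\infty\|\ge c_1\sqrt\ell-5\ell^{3/2}\ge c_2n^{-1/4}.$$

By Lemmas 3 and 6, the event $\{\hat q\ge q/2,\ \|\hat D-D\|\le n^{-1/3}\}$ has probability tending to one, uniformly in $N$. On this event, for large $n$, we have $1/\ln n\le\hat D\le1$ on $I$. Therefore
$$\|\hat\lambda-\lambda_N\|\ge\|\hat\nu_+-\hat D\|\ge c_2n^{-1/4}-n^{-1/3}-\|D-D_\infty\|.$$
Letting $N\to\infty$ along the subsequence proves the claim. ∎

## References

1. J. Abernethy, P. L. Bartlett, A. Rakhlin and A. Tewari. Optimal strategies and minimax lower bounds for online convex games. *Proceedings of COLT* (2008), 415–424.
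2. R. Azaïs and S. Denis. Asymptotic analysis and practical evaluation of jump rate estimators in piecewise-deterministic Markov processes. arXiv:2502.14621.
3. A. Barron, L. Birgé and P. Massart. Risk bounds for model selection via penalization. *Probab. Theory Related Fields* 113 (1999), 301–413.
4. M. H. A. Davis. *Markov Models and Optimization*. Chapman & Hall, 1993. (Construction of the process.)
5. M. Hairer and J. C. Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In *Seminar on Stochastic Analysis, Random Fields and Applications VI*, Birkhäuser, 2011. arXiv:0810.2777.
6. N. Krell. Statistical estimation of jump rates for a piecewise deterministic Markov processes with deterministic increasing motion and jump mechanism. *ESAIM Probab. Stat.* 20 (2016), 196–216.
7. N. Krell and E. Schmisser. Nonparametric estimation of jump rates for a specific class of piecewise deterministic Markov processes. *Bernoulli* 27 (2021). arXiv:1901.10166.
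8. A. Rakhlin and K. Sridharan. On equivalence of martingale tail bounds and deterministic regret inequalities. *Proceedings of COLT* (2017). arXiv:1510.03925.
9. A. B. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.
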